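\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\B{\mathbb{B}}
\def\S{\mathbb{S}}
\def\T{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\haus}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Whitehead tubes and non-parametrizability]{Whitehead tubes and the non-parametrizability of almost smooth spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasiconformal gauge, almost smooth metric, Whitehead link, conformal modulus}
\subjclass[2020]{30L10 (30C65, 57N60)}

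\begin{abstract}
We give a short proof of a theorem of Pankka and Vellis: in every dimension $n\ge 3$, the sphere $\S^n$ carries an Ahlfors $n$-regular, linearly locally contractible length metric which is smooth and Riemannian off one point and is not quasiconformally equivalent to the standard metric. The proof uses a single nested sequence of tubes, van Kampen's theorem, and the modulus of path families.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A metric $d$ on $\S^n$ belongs to the \emph{quasiconformal gauge} of the standard sphere if some homeomorphism $(\S^n,d)\to\S^n$ is quasiconformal. One would like to recognize these metrics from their intrinsic geometry. Two natural hypotheses are Ahlfors $n$-regularity and linear local contractibility (LLC); the definitions are in Section \ref{sec:pre}.

For $n=2$ these hypotheses suffice, and even yield a quasisymmetric parametrization, by a theorem of Bonk and Kleiner \cite{BK}. For $n\ge 3$ they do not. The first counterexamples are due to Semmes \cite{Semmes}, for $n=3$, and to Heinonen and Wu \cite{HW}, for $n\ge 4$; see also Pankka and Wu \cite{PW}. Their metrics are Riemannian away from a Cantor set and a set of codimension three, respectively.

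Following Pankka and Vellis \cite{PV}, we call a length metric on $\S^n$ \emph{almost smooth with singular set $Z$} if it is obtained by completing the distance of a smooth Riemannian metric on $\S^n\setminus Z$. The main theorem of \cite{PV} says that one singular point is enough for a counterexample. The purpose of this article is to prove it by a simpler method.

\begin{thm}[{\cite[Theorem 1.1]{PV}}]
\label{thm:point}
Let $n\ge 3$. There are a point $x_0\in\S^n$ and an almost smooth length metric $d$ on $\S^n$, with singular set $\{x_0\}$, such that $(\S^n,d)$ is Ahlfors $n$-regular and linearly locally contractible, and no homeomorphism $(\S^n,d)\to\S^n$ is quasiconformal.
\end{thm}

As in \cite{PV}, the obstruction survives the removal of $x_0$: there is no quasiconformal homeomorphism from $(\S^n\setminus\{x_0\},d)$ onto a punctured standard sphere.

The proof in \cite{PV} uses longer and longer finite stages of an $n$-dimensional Bing double. The infinite Bing construction yields a topological sphere, and the obstruction there is found by shrinking the decomposition, counting intersections of disks with $2^k$ tubes, and comparing moduli of families of $(n-2)$-tori. Our starting point is that only finite stages enter Theorem \ref{thm:point}, so the infinite construction need not yield a manifold. We may therefore iterate a Whitehead link, for which the fundamental group already gives an obstruction.

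Specifically, we take an embedding $\varphi$ of the tube $\T=\B^2\times(\S^1)^{n-2}$ into itself which is null-homotopic, but for which no ball lies between $\varphi^m(\T)$ and $\T$. We nest tubes using longer and longer runs of $\varphi$, separated by contractions which force the tubes to converge to a point, and give the $k$th tube size $2^{-k}$. The null-homotopy gives the LLC property. Under a quasiconformal map, a long run would become a ring of large enough ratio to contain a round sphere, and this is impossible. Shrinking, intersection counts, surface moduli, straightening of circles, and Poincar\'e inequalities are not needed. Our argument does not address the self-similar example with a Cantor singular set in \cite[Theorem 6.1]{PV}.

The ingredients have the following sources. Geometrically scaled metrics on nested tubes, their use for the Whitehead continuum in dimension three, and the passage to finite stages are ideas of Semmes \cite{Semmes}. We write the metric intrinsically, as in \cite{PRW}. Letting finite stages accumulate at a point is also the strategy of \cite{PV}. The cyclic permutation of circle factors is Blankinship's device \cite{Blankinship}, used in \cite{PV} as well. The topology in Section \ref{sec:tubes} is classical: the link is Whitehead's \cite{Whitehead}, its $n$-dimensional versions appear in Wright \cite{Wright} and Funar--Gadgil \cite{FG}, and the argument with the ball is the easy half of McMillan's cellularity criterion \cite{McMillan}. Our contribution is to combine these into a direct proof in all dimensions.

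Section \ref{sec:pre} lists the standard facts we use. The embedding $\varphi$ is constructed in Section \ref{sec:tubes} and the metric $d$ in Section \ref{sec:metric}. Section \ref{sec:modulus} contains two modulus estimates, which we compare in Section \ref{sec:proof}.

\section{Preliminaries}
\label{sec:pre}

We first fix the metric terminology and then recall the Whitehead link. Throughout, $n\ge 3$, $\B^2$ is the closed unit disk, and $\R^n\subset\S^n$ by stereographic projection.

\subsection{Quasiconformal maps and modulus}

Let $(X,d)$ be a compact metric space, with open balls $B(x,r)$ and Hausdorff $n$-measure $\haus^n$. We normalize $\haus^n$ to agree with volume on Riemannian $n$-manifolds. The space is \emph{Ahlfors $n$-regular} if, for some $\Lambda\ge 1$,
\[
\Lambda^{-1}r^n\le\haus^n(B(x,r))\le\Lambda r^n
\qquad\text{whenever } x\in X,\ 0<r\le\diam X.
\]
It is \emph{linearly locally contractible} if, for some $\Lambda\ge 1$, every ball $B(x,r)$ with $r<(\diam X)/\Lambda$ contracts to a point within $B(x,\Lambda r)$.

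A homeomorphism $f\colon X\to Y$ of metric spaces is \emph{quasiconformal} if
\[
\sup_{x\in X}\ \limsup_{r\to 0}\
\frac{\sup\{d_Y(f(x),f(y)) : d_X(x,y)\le r\}}{\inf\{d_Y(f(x),f(y)) : d_X(x,y)\ge r\}}<\infty.
\]
For $Y=\S^n$, it makes no difference whether the chordal or the Riemannian distance is used.

For a family $\Gamma$ of paths in a Riemannian $n$-manifold, we write
\[
\Mod\Gamma=\inf_\rho\int\rho^n\,\mathrm{d}\!\vol,
\]
where $\rho$ ranges over the \emph{admissible} functions, that is, the Borel functions $\rho\ge 0$ with $\int_\gamma\rho\,\mathrm{d}s\ge 1$ for all rectifiable $\gamma\in\Gamma$. The modulus is conformally invariant. If every path in $\Gamma$ has a subpath in $\Gamma'$, then $\Mod\Gamma\le\Mod\Gamma'$.

We use two classical theorems. The first is the quasi-invariance of modulus. See \cite{Vaisala} for Euclidean domains and \cite[Theorem 9.8]{HKST} for spaces of locally $n$-bounded geometry, which include Riemannian $n$-manifolds.

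\begin{thm}
\label{thm:invariance}
Let $f$ be a quasiconformal homeomorphism between connected Riemannian $n$-manifolds. Then there is $C_f<\infty$ such that $\Mod f\Gamma\le C_f\Mod\Gamma$ for every path family $\Gamma$ in the domain of $f$.
\end{thm}

The second is Loewner's estimate \cite{Loewner}; see also \cite[Chapter 8]{Heinonen}.

\begin{thm}
\label{thm:Loewner}
There is $c_n>0$ with the following property. If $E,F\subset\R^n$ are disjoint non-degenerate continua and
\[
\dist(E,F)\le\min\{\diam E,\diam F\},
\]
then the family of all paths from $E$ to $F$ has modulus at least $c_n$.
\end{thm}

\subsection{The Whitehead link}

Let $V=\B^2\times\S^1$ and let $K\subset\interior V$ be the Whitehead curve: a long, thin, unknotted loop, laid once around $V$, whose two ends are clasped. If $V$ is placed in $\S^3$ as an unknotted solid torus, then $K$ and the core of the complementary solid torus form the Whitehead link. Fix a smooth embedding $w\colon V\to\interior V$ onto a closed tubular neighborhood of $K$, and let
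\[
W=V\setminus\interior w(V)
\]
be the exterior of the link. We need three familiar properties; see \cite{Whitehead,Rolfsen}.
\begin{itemize}
\item[(W1)] The curve $K$, and hence the map $w\colon V\to V$, is null-homotopic in $V$.
\item[(W2)] In the universal cover $\B^2\times\R\subset\R^3$ of $V$, the lifts of $K$ form a chain of circles $K_j$, $j\in\Z$, with linking numbers $\lk(K_j,K_{j+1})=\pm1$.
\item[(W3)] The link is symmetric. Thus a homeomorphism of $W$ interchanges its two boundary tori.
\end{itemize}

A path-connected subset $S$ of a space $X$ is \emph{incompressible in $X$} if the homomorphism $\pi_1(S)\to\pi_1(X)$ is injective. The next lemma is well known (see \cite[Section 16.4]{Geoghegan}), and we include a proof.

\begin{lem}
\label{lem:W}
Both components of $\partial W$ are incompressible in $W$.
\end{lem}

\begin{proof}
By (W3), it is enough to treat $w(\partial V)$. Suppose that a loop in this torus contracts in $W$, and lift the contraction to $\B^2\times\R$. After a deck transformation, the lifted loop $\gamma$ lies on the boundary of the lift $N_0\supset K_0$ of $w(V)$. It contracts in $\R^3\setminus(K_0\cup K_1)$, so it has linking number zero with both $K_0$ and $K_1$.

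Write $[\gamma]=a\mu+b\lambda$ in $\pi_1(\partial N_0)\cong\Z^2$, where $\mu$ is a meridian and $\lambda$ a longitude of $N_0$. Since $\gamma$ is homologous to $\pm bK_0$ in $N_0$, and $N_0$ misses $K_1$, property (W2) gives $0=\lk(\gamma,K_1)=\pm b$. Then $0=\lk(\gamma,K_0)=\pm a$. Hence $\gamma$ contracts in $\partial N_0$, and the original loop contracts in $w(\partial V)$.
\end{proof}

\section{Whitehead tubes}
\label{sec:tubes}

In this section we construct the embedding $\varphi$. Let
\[
\T=\B^2\times(\S^1)^{n-2}=V\times(\S^1)^{n-3},
\]
and define smooth embeddings $\psi,\varphi\colon\T\to\interior\T$ by
\[
\psi(z,t_1,\dots,t_{n-2})=\bigl(w(z,t_{n-2}),t_1,\dots,t_{n-3}\bigr),
\qquad \varphi=\psi^{n-2}.
\]
For $n=3$ this means $\varphi=\psi=w$.

\begin{prop}
\label{prop:tube}
The embedding $\varphi$ has the following properties.
\begin{itemize}
\item[(i)] The map $\varphi\colon\T\to\T$ is null-homotopic.
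\item[(ii)] Let $m\ge 1$ and let $h\colon\T\to\R^n$ be a topological embedding. Then $E=h(\varphi^m(\T))$ and $F=h(\partial\T)$ satisfy
\[
\dist(E,F)\le\diam E\le\diam F.
\]
\end{itemize}
\end{prop}

Part (ii) rests on the following lemma.

\begin{lem}
\label{lem:incompressible}
For every $j\ge 1$, the torus $\partial\T$ is incompressible in $X_j=\T\setminus\interior\psi^j(\T)$.
\end{lem}

\begin{proof}
We have $X_1=W\times(\S^1)^{n-3}$. By Lemma \ref{lem:W}, both of its boundary components, $\partial\T$ and $\psi(\partial\T)$, are incompressible in $X_1$.

Assume the claim for $j$. The manifold $X_{j+1}$ is the union of $X_1$ and $\psi(X_j)$. These meet in their common boundary component $\psi(\partial\T)$, which is incompressible in both. By van Kampen's theorem, $\pi_1(X_{j+1})$ is a free product of $\pi_1(X_1)$ and $\pi_1(\psi(X_j))$ with amalgamation over a common subgroup. The factors of such a product inject into it \cite[Chapter IV.2]{LS}. Hence both maps in $\pi_1(\partial\T)\to\pi_1(X_1)\to\pi_1(X_{j+1})$ are injective.
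\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
By (W1), $\psi$ is homotopic to the map
\[
(z,t_1,\dots,t_{n-2})\mapsto(0,1,t_1,\dots,t_{n-3}),
\]
whose $(n-2)$th iterate is constant. This proves (i).

We turn to (ii). By invariance of domain, $h(\interior\T)$ is open, so the topological boundary of the compact set $h(\T)$ is contained in $F$. In particular, $\diam E\le\diam h(\T)=\diam F$.

Suppose that $\dist(E,F)>\diam E$. Let $D$ be a closed Euclidean ball, centered at a point of $E$, whose radius lies strictly between these two numbers. Then $E\subset\interior D$ and $D\cap F=\emptyset$. Since $D$ is connected, $D\subset h(\interior\T)$. Set $Y=h(\T)\setminus\interior D$. As $n\ge 3$, both $D$ and $\partial D$ are simply connected, so $\pi_1(Y)\to\pi_1(h(\T))$ is an isomorphism by van Kampen's theorem.

The meridian $\gamma=\partial\B^2\times\{(1,\dots,1)\}$ contracts in $\T$. Therefore $h(\gamma)$ contracts in $Y$, and $Y\subset h(X_{m(n-2)})$. By Lemma \ref{lem:incompressible}, $\gamma$ contracts in $\partial\T$. This is absurd, since $\gamma$ is a circle factor of $\partial\T=(\S^1)^{n-1}$.
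\end{proof}

\section{An almost smooth metric on $\S^n$}
\label{sec:metric}

We now choose a sequence of tubes converging to a point, scale the shells between them geometrically, and check that the resulting metric is Ahlfors regular and LLC.

\subsection{The defining sequence}

If a compact manifold embeds smoothly in $\R^j$, then its product with $\S^1$ embeds in $\R^{j+1}$: move it into an open half-space and rotate about the bounding hyperplane. Starting from $\B^2\subset\R^2$, we may thus regard $\T$ as a smooth submanifold of $\R^n\subset\S^n$.

Let $L\ge 1$ be a Euclidean Lipschitz constant for $\varphi$. Let $\sigma$ be a Euclidean similarity, of ratio at most $1/(2L)$, which maps $\T$ into a ball contained in $\interior\T$. Then $\sigma\colon\T\to\T$ is null-homotopic, and $\varphi^m\circ\sigma^m$ is $2^{-m}$-Lipschitz. Consider the sequence
\[
(\alpha_1,\alpha_2,\dots)=(\varphi,\sigma,\ \varphi,\varphi,\sigma,\sigma,\ \varphi,\varphi,\varphi,\sigma,\sigma,\sigma,\ \dots),
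\]
whose $m$th block consists of $m$ copies of $\varphi$ followed by $m$ copies of $\sigma$. Put
\[
\Phi_0=\id_\T,\qquad \Phi_k=\alpha_1\circ\dots\circ\alpha_k,\qquad T_k=\Phi_k(\T),\qquad T_{-1}=\S^n.
\]
The construction and Proposition \ref{prop:tube}(i) give the following properties.
\begin{itemize}
\item[(T1)] For $k\ge 0$, the tube $T_{k+1}$ lies in $\interior T_k$ and contracts in $T_k$.
\item[(T2)] The Euclidean diameters of the tubes tend to zero. Hence the tubes form a neighborhood basis at a point $x_0$.
\item[(T3)] If $m\ge 1$ and $k=m(m-1)$, then $T_{k+m}=\Phi_k(\varphi^m(\T))$.
\end{itemize}
The \emph{shells}
\[
A_k=T_k\setminus\interior T_{k+1},\qquad k\ge -1,
\]
cover $M=\S^n\setminus\{x_0\}$. They are compact manifolds with boundary, and they are connected because $T_k$ and $\partial T_{k+1}$ are connected.

\subsection{The metric}

Let $g_0$ be the round Riemannian metric on $\S^n$. For each $\alpha\in\{\varphi,\sigma\}$, use a partition of unity to choose a smooth Riemannian metric $g_\alpha$ on $\T$ with
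\[
g_\alpha=g_0\ \text{ near }\partial\T,
\qquad
g_\alpha=\tfrac14\,\alpha_*g_0\ \text{ on }\alpha(\T).
\]
For $k\ge 0$, let $g^{(k)}=4^{-k}(\Phi_k)_*g_{\alpha_{k+1}}$, a metric on $T_k$, and let $g^{(-1)}=g_0$. Near $\partial T_{k+1}$ in $T_{k+1}$, both $g^{(k)}$ and $g^{(k+1)}$ equal $4^{-k-1}(\Phi_{k+1})_*g_0$. Hence the formula
\[
g=g^{(k)}\quad\text{on }A_k,\qquad k\ge -1,
\]
defines a smooth Riemannian metric on $M$. Let $d_g$ be its distance function. In the rest of this section, lengths and volumes refer to $g$.

\begin{lem}
\label{lem:shells}
There are constants $0<c\le 1\le C$ such that the following hold for all $k\ge -1$.
\begin{itemize}
\item[(a)] Any two points of $A_k$ are joined by a path of length at most $C2^{-k}$, and $\vol A_k\le C2^{-kn}$.
\item[(b)] If $k\ge 0$, every path in $A_k$ from $\partial T_k$ to $\partial T_{k+1}$ has length at least $c2^{-k}$.
\item[(c)] If $x\in A_k$ and $0<r\le c2^{-k}$, then the $d_g$-ball of radius $r$ about $x$ is contractible and has volume between $C^{-1}r^n$ and $Cr^n$.
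\end{itemize}
\end{lem}

\begin{proof}
Let $U_k$ be the interior of $A_{k-1}\cup A_k\cup A_{k+1}$, where $A_{-2}=\emptyset$. For $k\ge 1$, the pull-back of the triple $(U_k,A_k,4^kg)$ under $\Phi_{k-1}$ depends only on $(\alpha_k,\alpha_{k+1},\alpha_{k+2})$. So the triples $(U_k,A_k,4^kg)$, $k\ge -1$, fall into finitely many isometry classes.

In each of them, $A_k$ is a compact connected submanifold of the Riemannian manifold $(U_k,4^kg)$. It has finite intrinsic diameter and finite volume, and distinct boundary components are a positive distance apart. Moreover, for a small $c>0$ and all $x\in A_k$, the exponential map at $x$ embeds the closed ball of radius $c$ into $U_k$, with Jacobian between $1/2$ and $2$. By the Gauss lemma, the images of the concentric open balls are metric balls of $(M,4^kg)$. Choose constants which work for all the classes, and scale back.
\end{proof}

Summing (a) over consecutive shells, we obtain
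\begin{equation}
\label{eq:tail}
\diam_{d_g}(T_k\setminus\{x_0\})\le 2C2^{-k},
\qquad
\vol(T_k\setminus\{x_0\})\le 2C2^{-kn}.
\end{equation}
Hence the limit $\delta(x)=\lim_{y\to x_0}d_g(x,y)$ exists for every $x\in M$. A path from $A_k$ to $T_{k+2}$ must cross $A_{k+1}$, so (b) and \eqref{eq:tail} give
\begin{equation}
\label{eq:delta}
c2^{-k-1}\le\delta(x)\le 2C2^{-k}\qquad\text{for }x\in A_k.
\end{equation}

Set $\delta(x_0)=0$ and extend $d_g$ to a metric $d$ on $\S^n$ by $d(x,x_0)=\delta(x)$. By \eqref{eq:delta} and (T2), $d$ induces the usual topology. Thus $(\S^n,d)$ is compact and is the completion of $(M,d_g)$. The completion of a length space is a length space, so $d$ is an almost smooth length metric with singular set $\{x_0\}$. The measure $\haus^n$ of $d$ is the volume of $g$ on $M$, and it vanishes on $\{x_0\}$.

\subsection{Regularity and contractibility}

\begin{prop}
\label{prop:good}
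The space $(\S^n,d)$ is Ahlfors $n$-regular and linearly locally contractible.
\end{prop}

\begin{proof}
Let $\theta=c/(2C)\le 1/2$, and call a ball $B(x,r)$ \emph{small} if $r\le\theta\delta(x)$. A small ball misses $x_0$, and by \eqref{eq:delta} it satisfies the hypothesis of Lemma \ref{lem:shells}(c). So it is contractible, and its measure lies between $C^{-1}r^n$ and $Cr^n$.

Suppose that $B(x,r)$ is not small. Let $k\ge -1$ be the largest index for which $B(x,r)\subset T_k$. Then $B(x,r)$ contains a point $y\in A_k$, and
\[
c2^{-k-1}\le\delta(y)\le\delta(x)+r\le(1+\theta^{-1})r.
\]
Thus $2^{-k}\le C_1r$, where $C_1=2(1+\theta^{-1})/c$. By \eqref{eq:tail},
\[
\haus^n(B(x,r))\le\haus^n(T_k)\le 2CC_1^n\,r^n.
\]
If $r<1/C_1$, then $k\ge 1$, and $B(x,r)$ contracts in $T_{k-1}$ by (T1). This tube contains $x$ and has $d$-diameter at most $4C2^{-k}\le 4CC_1r$, so it lies in $B(x,5CC_1r)$. We have proved the upper measure bound for all balls, and the LLC property with $\Lambda=\max\{5CC_1,\,C_1\diam(\S^n,d)\}$.

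For the lower measure bound, let $x\in\S^n$ and $0<r\le\diam(\S^n,d)$. By connectedness, there is a point $z$ with $d(x,z)=r/2$. Since $\delta(x)+\delta(z)\ge r/2$, some $y\in\{x,z\}$ has $\delta(y)\ge r/4$. The ball $B(y,\theta r/4)$ is small and is contained in $B(x,r)$. Hence $\haus^n(B(x,r))\ge C^{-1}(\theta/4)^nr^n$.
\end{proof}

\section{Modulus estimates}
\label{sec:modulus}

Fix $m\ge 1$ and let $k=m(m-1)$. Let $\Gamma_m$ be the family of all paths in
\[
T_k\setminus\interior T_{k+m}=A_k\cup\dots\cup A_{k+m-1}
\]
which go from $\partial T_{k+m}$ to $\partial T_k$. We show that $\Gamma_m$ has small modulus for the metric $g$, whereas none of its Euclidean images has small modulus.

\subsection{An upper bound in the almost smooth sphere}

\begin{prop}
\label{prop:upper}
In $(M,g)$, we have $\Mod\Gamma_m\le Cc^{-n}m^{1-n}$.
\end{prop}

\begin{proof}
Let $\rho=2^j/(cm)$ on $\interior A_j$ for $k\le j<k+m$, and let $\rho=0$ elsewhere. For each such $j$, a path in $\Gamma_m$ has a subpath which joins the two boundary components of $A_j$ and, apart from its endpoints, lies in $\interior A_j$. By Lemma \ref{lem:shells}(b), the integral of $\rho$ over this subpath is at least $1/m$. So $\rho$ is admissible, and Lemma \ref{lem:shells}(a) gives
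\[
\Mod\Gamma_m\le\sum_{j=k}^{k+m-1}\frac{2^{jn}}{(cm)^n}\,C2^{-jn}=Cc^{-n}m^{1-n}.\qedhere
\]
\end{proof}

\subsection{A lower bound in Euclidean space}

\begin{prop}
\label{prop:lower}
For every topological embedding $h\colon\T\to\R^n$, we have $\Mod h\Gamma_m\ge c_n$, where $c_n$ is the constant of Theorem \ref{thm:Loewner}.
\end{prop}

\begin{proof}
Let $E=h(T_{k+m})$ and $F=h(\partial T_k)$. These are disjoint non-degenerate continua. By (T3) and Proposition \ref{prop:tube}(ii), applied to $h\circ\Phi_k$, they satisfy the hypothesis of Theorem \ref{thm:Loewner}. So the family of all paths from $E$ to $F$ has modulus at least $c_n$.

Such a path stays in $h(T_k)$ until it first meets $F$, because $F$ contains the topological boundary of $h(T_k)$. The subpath from its last visit to $E$ before that time, up to that time, belongs to $h\Gamma_m$. Hence $\Mod h\Gamma_m\ge c_n$.
\end{proof}

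\section{Proof of Theorem \ref{thm:point}}
\label{sec:proof}

Let $d$ be the metric of Section \ref{sec:metric}. It is an almost smooth length metric with singular set $\{x_0\}$, and it is Ahlfors $n$-regular and LLC by Proposition \ref{prop:good}.

Suppose that $f\colon(\S^n,d)\to\S^n$ is a homeomorphism whose restriction $(M,d_g)\to\S^n\setminus\{f(x_0)\}$ is quasiconformal. Let $p$ be the stereographic projection from a point outside $f(\T)$, and let $h=p\circ f|_\T\colon\T\to\R^n$. Since $p$ is conformal, Proposition \ref{prop:lower}, Theorem \ref{thm:invariance}, and Proposition \ref{prop:upper} yield
\[
0<c_n\le\Mod h\Gamma_m=\Mod f\Gamma_m\le C_f\Mod\Gamma_m\le C_f\,Cc^{-n}\,m^{1-n}
\]
for every $m\ge 1$. This is false for large $m$. In particular, no homeomorphism $(\S^n,d)\to\S^n$ is quasiconformal, and Theorem \ref{thm:point} is proved.

Every homeomorphism between punctured spheres extends over the puncture, so the same contradiction proves the assertion made after the statement of the theorem. \qed

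\begin{thebibliography}{99}

\bibitem{Blankinship}
W.~A. Blankinship.
Generalization of a construction of Antoine.
\emph{Ann. of Math. (2)}, 53:276--297, 1951.

\bibitem{BK}
M.~Bonk and B.~Kleiner.
Quasisymmetric parametrizations of two-dimensional metric spheres.
\emph{Invent. Math.}, 150(1):127--183, 2002.

\bibitem{FG}
L.~Funar and S.~Gadgil.
On the geometric simple connectivity of open manifolds.
\emph{Int. Math. Res. Not.}, (24):1193--1248, 2004. arXiv:math/0006003.

\bibitem{Geoghegan}
R.~Geoghegan.
\emph{Topological methods in group theory}.
Graduate Texts in Mathematics 243. Springer, 2008.

\bibitem{Heinonen}
J.~Heinonen.
\emph{Lectures on analysis on metric spaces}.
Universitext. Springer, 2001.

\bibitem{HKST}
J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T. Tyson.
Sobolev classes of Banach space-valued functions and quasiconformal mappings.
\emph{J. Anal. Math.}, 85:87--139, 2001.

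\bibitem{HW}
J.~Heinonen and J.-M. Wu.
Quasisymmetric nonparametrization and spaces associated with the Whitehead continuum.
\emph{Geom. Topol.}, 14(2):773--798, 2010.

\bibitem{Loewner}
C.~Loewner.
On the conformal capacity in space.
\emph{J. Math. Mech.}, 8:411--414, 1959.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp.
\emph{Combinatorial group theory}.
Springer, 1977.

\bibitem{McMillan}
D.~R. McMillan, Jr.
A criterion for cellularity in a manifold.
\emph{Ann. of Math. (2)}, 79:327--337, 1964.

\bibitem{PRW}
P.~Pankka, K.~Rajala, and J.-M. Wu.
Quasiregular ellipticity of open and generalized manifolds.
arXiv:1310.8595, 2013.

\bibitem{PV}
P.~Pankka and V.~Vellis.
Quasiconformal non-parametrizability of almost smooth spheres.
arXiv:1505.05293, 2015.

\bibitem{PW}
P.~Pankka and J.-M. Wu.
Geometry and quasisymmetric parametrization of Semmes spaces.
\emph{Rev. Mat. Iberoam.}, 30(3):893--960, 2014.

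\bibitem{Rolfsen}
D.~Rolfsen.
\emph{Knots and links}.
Publish or Perish, 1976.

\bibitem{Semmes}
S.~Semmes.
Good metric spaces without good parameterizations.
\emph{Rev. Mat. Iberoamericana}, 12(1):187--275, 1996.

\bibitem{Vaisala}
J.~V\"ais\"al\"a.
\emph{Lectures on $n$-dimensional quasiconformal mappings}.
Lecture Notes in Mathematics 229. Springer, 1971.

\bibitem{Whitehead}
J.~H.~C. Whitehead.
A certain open manifold whose group is unity.
\emph{Quart. J. Math. Oxford}, 6:268--279, 1935.

\bibitem{Wright}
D.~G. Wright.
Contractible open manifolds which are not covering spaces.
\emph{Topology}, 31(2):281--291, 1992.

\end{thebibliography}

\end{document}
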